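\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{ourclaim}[theorem]{Claim}
\renewenvironment{proof}{\noindent{\bf Proof.}\quad}{\hfill$\Box$\smallskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\codp}{\mathrm{coDP}}
\newcommand{\parallelnp}{\mathrm{P}^{\mathrm{NP}}_{||}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\sat}{\mathrm{SAT}}
\newcommand{\isoimp}{\mbox{\rm ISO-IMP}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\size}{\mathrm{size}}

\title{Isomorphic Implication over All Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
We determine the complexity of the isomorphic implication problem for every finite set of constraints over every finite domain. The problem is in P, NP-complete, coDP-complete, or $\parallelnp$-complete, and a decidable criterion tells the cases apart. On domains with at most three elements, the coDP case can be dropped. In particular, the trichotomy that Bauland and Hemaspaandra conjectured for Boolean constraints holds. On every larger domain, a single ternary constraint gives a coDP-complete problem.
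\end{abstract}

\section{Introduction}

Graph isomorphism and subgraph isomorphism both have logical counterparts. Two formulas are isomorphic if a permutation of the variables makes them equivalent~\cite{AT00}. A formula $S$ \emph{isomorphically implies} a formula $U$ if a permutation of the variables of $S$ makes it imply $U$. The second notion is due to Bauland and Hemaspaandra~\cite{BH04}. They showed that mutual isomorphic implication is isomorphism, and that on positive 2CNF formulas isomorphic implication is subgraph isomorphism.

To see how the complexity of such a problem depends on the formulas allowed, one fixes a finite set $\C$ of relations on a finite domain and considers conjunctions of applications of these relations. Schaefer~\cite{Sch78} classified satisfiability in this setting for the Boolean domain. Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} did so for all finite domains.

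Less is known about problems that compare two conjunctions. For Boolean constraints, B\"ohler et al.~\cite{BHRV02,BHRV04} studied equivalence and isomorphism, and Schnoor and Schnoor~\cite{SS08} classified implication. Nordh~\cite{Nor05} studied equivalence and isomorphism for equations over finite groups. Jonsson, Lagerkvist, and Osipov~\cite{JLO24} related implication over general domains to satisfiability with one additional constraint from outside $\C$.

The work closest to ours is the main theorem of~\cite{BH04}. It states that isomorphic implication for Boolean constraints is in P, or NP-complete, or NP-hard, coNP-hard, and in $\parallelnp$. That paper conjectures $\parallelnp$-completeness in the last case and proves it for certain sets that contain the constraint $x\vee y$.

We give a complete classification over all finite domains (Theorem~\ref{t:main}). It has four cases, because there are two different ways in which implication can be hard. It may be hard even when $S$ is known to be satisfiable. We prove that isomorphic implication is then $\parallelnp$-complete. Alternatively, the only hard part of implication may be to decide whether $S$ is satisfiable. Then isomorphic implication is coDP-complete. When implication is easy, the problem is NP-complete, unless every constraint is a conjunction of unary conditions, in which case it is in P.

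The NP lower bound of~\cite{BH04} reduces every Boolean constraint to one of ten special forms, and six of these are handled by a reduction from 3-Partition. We keep 3-Partition as the source problem, but we replace the case analysis by a uniform argument. Each variable is replaced by many copies, and counting shows that a permutation must keep certain groups of copies together. For $\parallelnp$-hardness, we place the same hard implication question in both $S$ and $U$. The counts on the two sides then agree whatever its answer is, and the answer determines whether certain bins can exchange their contents.

Section~\ref{s:tests} classifies implication for satisfiable instances. Section~\ref{s:main} proves the main theorem. Section~\ref{s:small} shows that four is the smallest domain size at which the coDP case is needed, and derives the Boolean trichotomy.

\section{Preliminaries}

Throughout, $D$ is a nonempty finite set, $\C$ is a finite set of \emph{constraints}, that is, relations on $D$ of positive arity, and $k\ge2$ bounds these arities. All reductions are polynomial-time many-one reductions. The class $\codp$ consists of the unions of an NP set and a coNP set. The class $\parallelnp$ consists of the sets decidable in polynomial time with one round of parallel NP queries. The classes P, NP, coDP, and $\parallelnp$ are pairwise distinct unless the polynomial hierarchy collapses~\cite{Kad88}.

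A \emph{constraint application} is an expression $R(v_1,\dots,v_p)$, where $R\in\C$ and the $v_i$ are variables, possibly repeated. An \emph{instance} $T$ is a finite set of constraint applications together with a finite set $V(T)$ that contains their variables. A \emph{solution} is a map $V(T)\to D$ that satisfies all of them. We write $T\Rightarrow\alpha$ if every solution of $T$ satisfies $\alpha$, and $T\sqcup T'$ for a union on disjoint sets of variables. $\csp(\C)$ is the set of satisfiable instances.

\begin{definition}
An \emph{embedding} of $U$ into $S$ is a bijection $\pi\colon V(U)\to V(S)$ such that $s\circ\pi$ solves $U$ whenever $s$ solves $S$. The problem $\isoimp(\C)$ asks, for instances $S$ and $U$ with equally many variables, whether $U$ has an embedding into $S$.
\end{definition}

After renaming so that $V(S)=V(U)=X$, this says that $\pi^{-1}(S)$ implies $U$, which is the definition in~\cite{BH04}. Adding unused variables to $X$ does not change the answer. Indeed, if $x\in X$ is sent to an unused variable, redirect it to some $x'\in X\setminus\pi(X)$. This is harmless, since in a solution of $S$ the unused variable may be given the value of $x'$.

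In $\isoimp_c(\C)$, arguments may also be constants from $D$. This is the problem $\isoimp(\C_c)$, where the finite set $\C_c$ consists of the relations obtained from $\C$ by fixing some or none of the arguments. (An application without variables is read as the empty or full unary relation applied to any variable.) So our classification also covers the problem with constants.

A \emph{polymorphism} of $\C$ is an operation on $D$ that preserves each $R\in\C$ when applied coordinatewise to tuples of $R$.

\begin{definition}
\begin{enumerate}
\item $\C$ is \emph{rectangular} if each of its relations is a Cartesian product of subsets of $D$.
\item $\C$ is \emph{Siggers} if it has a polymorphism $f$ with $f(a,r,e,a)=f(r,a,r,e)$ for all $a,r,e\in D$.
\item For $D=\{0,1\}$, $\C$ is \emph{Schaefer} if its relations are all Horn, all anti-Horn, all bijunctive, or all affine.
\end{enumerate}
\end{definition}

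\begin{theorem}[\cite{Bul17,Zhu20}, in the form given by \cite{Sig10,KMM14}]\label{t:csp}
If $\C$ is Siggers, then $\csp(\C)$ is in $\p$. Otherwise it is $\np$-complete.
\end{theorem}

\begin{theorem}[{\cite[Section 4]{BH04}}]\label{t:bh}
Let $D=\{0,1\}$. The problems $\isoimp(\C)$ and $\isoimp_c(\C)$ are in $\p$ if $\C$ is rectangular, and $\np$-complete if $\C$ is Schaefer but not rectangular. If $\C$ is not Schaefer, they are $\np$-hard, $\conp$-hard, and in $\parallelnp$.
\end{theorem}

An instance of \emph{3-Partition} consists of a bound $b$ and $3m$ elements $a$, with integer sizes $b/4<\size(a)<b/2$ that sum to $mb$. It is \emph{solvable} if the elements can be divided into $m$ sets of total size $b$ each. Such sets are necessarily triples. Solvability is NP-complete even when the numbers are given in unary~\cite{GJ79}, as they always are below.

\begin{theorem}[\cite{Wag87}]\label{t:wagner}
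It is $\parallelnp$-hard to decide, given Boolean formulas $\phi_1,\psi_1,\dots,\phi_d,\psi_d$, whether for every $i$ we have $\phi_i\notin\sat$ or $\psi_i\in\sat$.
\end{theorem}

Wagner's formulation concerns formulas $\chi_1,\dots,\chi_{2d}$ with $\chi_i\in\sat\Rightarrow\chi_{i+1}\in\sat$, and asks whether an odd number of them are satisfiable. To obtain ours, put $\phi_i=\chi_{2i}$ and $\psi_i=\chi_{2i-1}$, and use that $\parallelnp$ is closed under complement.

\section{Implication for Satisfiable Instances}\label{s:tests}

Deciding $T\Rightarrow\alpha$ for satisfiable $T$ is a constraint satisfaction problem with a promise on the input. Guzm\'an-Pro and Martin~\cite{GM25} showed how to remove a promise of this kind by passing to an exponential structure. We adapt their method.

Let $R\in\C$ have arity $p$ and let $q\in R$. For $t,t'\in D^p$, write $t'\preceq_q t$ if $t'=g(q,t)$ for some binary polymorphism $g$ of $\C$. This is a preorder. The pair $(q,t)$ is \emph{critical for $R$} if $t\notin R$ and every $t'\notin R$ with $t'\preceq_q t$ also satisfies $t\preceq_q t'$. By finiteness, for every $t_0\notin R$ there is a critical pair $(q,t)$ with $t\preceq_q t_0$.

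Let $\C_{q,t}$ be the following family of constraints on the set $D^D$ of maps from $D$ to $D$. For each $R'\in\C$, say of arity $\ell$, it contains
\[
 \widehat{R'}=\{(f_1,\dots,f_\ell)\mid (f_1(a_1),\dots,f_\ell(a_\ell))\in R'
 \mbox{ for all }(a_1,\dots,a_\ell)\in R'\}.
\]
It also contains the unary relations $Q_i=\{f\mid f(q_i)=t_i\}$ for $1\le i\le p$.

\begin{definition}
$\C$ is \emph{tame} if $\C_{q,t}$ is Siggers for every $R\in\C$ and every pair $(q,t)$ that is critical for $R$.
\end{definition}

\begin{lemma}\label{l:easy}
If $\C$ is tame, then some polynomial-time algorithm decides $T\Rightarrow\alpha$ correctly whenever $T$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\alpha=R(x_1,\dots,x_p)$. For a critical pair $(q,t)$, obtain $T_{q,t}$ from $T$ by replacing each $R'$ with $\widehat{R'}$ and adding $Q_i(x_i)$ for all $i$. Accept if there is a $q\in R$ such that $T_{q,t}$ is unsatisfiable for all $t$ with $(q,t)$ critical. By Theorem~\ref{t:csp}, this takes polynomial time.

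Suppose that $T\Rightarrow\alpha$ and that $s$ solves $T$. Put $q=(s(x_1),\dots,s(x_p))\in R$. If $h$ solved some $T_{q,t}$, then $v\mapsto h(v)(s(v))$ would be a solution of $T$ that sends $(x_1,\dots,x_p)$ to $t\notin R$. So the algorithm accepts.

Conversely, suppose that a solution $s$ of $T$ sends $(x_1,\dots,x_p)$ to $t_0\notin R$. For any $q\in R$, choose a critical pair $(q,t)$ and a polymorphism $g$ with $t=g(q,t_0)$. Then $h(v)=g(\,\cdot\,,s(v))$ solves $T_{q,t}$. So the algorithm rejects.
\end{proof}

\begin{definition}
A \emph{test} is a triple $(T,\alpha,s_0)$, where $\alpha$ is a constraint application on variables of $T$ and $s_0$ solves $T\cup\{\alpha\}$. The test is \emph{positive} if $T\Rightarrow\alpha$, and \emph{negative} otherwise. We say that $\C$ \emph{has hard tests} if from a Boolean formula $\phi$ one can compute in polynomial time a test that is positive exactly when $\phi\notin\sat$.
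\end{definition}

\begin{lemma}\label{l:hard}
If $\C$ is not tame, then $\C$ has hard tests.
\end{lemma}

\begin{proof}
Choose $(q,t)$ critical for $R$ such that $\C_{q,t}$ is not Siggers. By Theorem~\ref{t:csp}, it suffices to turn an instance $I$ over $\C_{q,t}$ into a test that is negative exactly when $I$ is satisfiable. If $I$ contains $Q_i(v)$ and $Q_j(v)$ with $q_i=q_j$ and $t_i\ne t_j$, then $I$ is unsatisfiable, and we output a fixed positive test.

Otherwise, start with the variables $(V(I)\times D)\sqcup(D\times D)$ and let $T$ contain
\begin{itemize}
\item $R'((v_1,a_1),\dots,(v_\ell,a_\ell))$ for all $\widehat{R'}(v_1,\dots,v_\ell)\in I$ and $a\in R'$, and
\item $R'((a_1,b_1),\dots,(a_\ell,b_\ell))$ for all $R'\in\C$ and $a,b\in R'$.
\end{itemize}
Put $x_i=(q_i,t_i)$, and for each $Q_i(v)\in I$ identify $(v,q_i)$ with $x_i$. Let $\alpha=R(x_1,\dots,x_p)$. The map given by $s_0(v,a)=a$ and $s_0(a,b)=a$ respects the identifications and solves $T\cup\{\alpha\}$.

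If $h$ solves $I$, then $s(v,a)=h(v)(a)$ and $s(a,b)=b$ define a solution of $T$ that sends $(x_1,\dots,x_p)$ to $t\notin R$.

Conversely, let a solution $s$ of $T$ send $(x_1,\dots,x_p)$ to $t'\notin R$. The restriction of $s$ to $D\times D$ is a binary polymorphism, so $t'\preceq_q t$. By criticality, $t=g(q,t')$ for some polymorphism $g$. Then $s'=g(s_0,s)$ solves $T$ and has $s'(x_i)=t_i$ for all $i$. Hence $h(v)=s'(v,\,\cdot\,)$ solves $I$.
\end{proof}

\section{Complexity of the Isomorphic Implication Problem}\label{s:main}

\begin{theorem}\label{t:main}
Let $\C$ be a finite set of constraints over a finite domain. If $\C$ is rectangular, then $\isoimp(\C)$ is in $\p$. If $\C$ is not rectangular, then $\isoimp(\C)$ is
\begin{enumerate}
\item $\np$-complete if $\C$ is tame and Siggers,
\item $\codp$-complete if $\C$ is tame and not Siggers, and
\item $\parallelnp$-complete if $\C$ is not tame.
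\end{enumerate}
\end{theorem}

Each condition can be checked by a finite search, so the classification is effective.

\subsection{Upper bounds}

\begin{ourclaim}\label{c:p}
If $\C$ is rectangular, then $\isoimp(\C)$ is in $\p$.
\end{ourclaim}

\begin{proof}
An instance amounts to an easily computed list of allowed values for each variable. If some list of $S$ is empty, accept. Otherwise, $\pi$ is an embedding exactly when, for every $u$, the list of $\pi(u)$ in $S$ is contained in the list of $u$ in $U$. This is a bipartite perfect matching problem.
\end{proof}

\begin{ourclaim}\label{c:np}
Suppose that a polynomial-time algorithm decides $T\Rightarrow\alpha$ for satisfiable $T$. Then $\isoimp(\C)$ is in $\codp$. If $\csp(\C)$ is also in $\p$, then $\isoimp(\C)$ is in $\np$.
\end{ourclaim}

\begin{proof}
There is an embedding of $U$ into $S$ exactly when $S$ is unsatisfiable or there is a bijection $\pi$ such that the algorithm accepts $(S,\pi(\alpha))$ for all $\alpha\in U$. The second condition is in NP. The first is in coNP, and it is in P if $\csp(\C)$ is.
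\end{proof}

\begin{ourclaim}\label{c:theta}
For every $\C$, $\isoimp(\C)$ is in $\parallelnp$.
\end{ourclaim}

\begin{proof}
The argument of~\cite{BHRV02,BH04} works over any finite domain. There are polynomially many constraint applications on $V(S)$, and one round of NP queries finds those that $S$ implies. One further query asks for a bijection that maps $U$ into this set. Two rounds of parallel queries can be replaced by one~\cite{BuH91}.
\end{proof}

\subsection{Lower bounds}

We first describe what an embedding must preserve when every variable has many copies.

For an instance $T$ and positive integers $n(v)$, $v\in V(T)$, the \emph{blow-up} $T[n]$ has $n(v)$ \emph{copies} of each variable $v$. For each $R(v_1,\dots,v_p)\in T$, it contains all $R(u_1,\dots,u_p)$ in which $u_i$ is a copy of $v_i$. The $u_i$ are chosen independently, even if some of the $v_i$ coincide. Since arities are bounded, $T[n]$ has polynomial size when the $n(v)$ are polynomially bounded.

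A \emph{box} of $T$ is a family $X=(X_v)_{v\in V(T)}$ of nonempty subsets of $D$ such that $X_{v_1}\times\dots\times X_{v_p}\subseteq R$ for all $R(v_1,\dots,v_p)\in T$. For graphs, these are the cells of the complex of homomorphisms~\cite{BK06}. Shrinking the sets of a box to nonempty subsets gives a box, and the solutions of $T$ are the boxes made of singletons. We use the following observation throughout.
\begin{quote}
An assignment solves $T[n]$ exactly when the sets of values taken by the copies of each variable form a box of $T$.
\end{quote}

\paragraph{Blocks.}
Let $T$ be satisfiable. The \emph{range} $\ran(v)$ is the set of values that $v$ takes in solutions. Copies of $v$ have the same range as $v$.

A set $E\subseteq V(T)$ \emph{splits} if, for all boxes $X$ and $X'$, the family that agrees with $X$ on $E$ and with $X'$ elsewhere is a box. The splitting sets are closed under complement and intersection. So the minimal nonempty ones partition $V(T)$, and we call them \emph{blocks}. Restrictions of boxes to different blocks can be combined arbitrarily.

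A variable $v$ is \emph{free} if every box $X$ remains a box when an element of $\ran(v)$ is added to $X_v$. In that case $\{v\}$ is a block. All other blocks are \emph{proper}. Two blocks, possibly of different instances, are \emph{isomorphic} if a bijection between them carries the box restrictions of one exactly onto those of the other. Isomorphism preserves properness.

\paragraph{Levels.}
Let $n(v)\ge k$ for all $v$. A set $Y$ of variables of $T[n]$ is \emph{independent} if every choice of values for them from their ranges extends to a solution. Otherwise $Y$ is \emph{dependent}. Put $V_2=V(T[n])$. For $r=2,\dots,k$, call a dependent $r$-element subset of $V_r$ an \emph{$r$-circuit}, let $Z_r$ be the union of the $r$-circuits, and put $V_{r+1}=V_r\setminus Z_r$.

By construction, every subset of $V_r$ with fewer than $r$ elements is independent, for $2\le r\le k+1$. In particular, circuits are minimal dependent sets.

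Whether $Y$ is dependent is determined by the boxes of $T$ and the number of copies of each variable in $Y$. By induction on $r$, the set $Z_r$ therefore consists of all copies of certain variables of $T$, and these variables do not depend on $n$. We say that they and their copies have \emph{level} $r$. All remaining variables have level $\infty$.

\begin{lemma}\label{l:levels}
Let $T$ be satisfiable and $n(v)\ge k$ for all $v$.
\begin{enumerate}
\item Each circuit of $T[n]$ consists of copies of variables from one proper block.
\item Each proper block contains a variable of finite level.
\item Any two copies of a variable of finite level lie in a common circuit or in two intersecting circuits.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $Y$ be a circuit. If it involved several blocks, its part in each block would be independent, and combining boxes would show that $Y$ is independent. If it contained a copy $u$ of a free variable, we could find a box for the values on $Y\setminus\{u\}$ and add the value of $u$ to it. Again $Y$ would be independent.

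2. Let $F$ be a block whose variables all have level $\infty$. Any set of at most $k$ copies of these variables is independent. Take a box $X$ and enlarge $X_v$ to $\ran(v)$ for all $v\in F$. We show that the result is a box, so that the variables of $F$ are free.

Consider $R(v_1,\dots,v_p)\in T$ and values $a_1,\dots,a_p$ from the corresponding sets after enlargement. Represent the positions $i$ with $v_i\in F$ by distinct copies. Independence gives a box $X'$ with $a_i\in X'_{v_i}$ at all these positions. Combining $X'$ on $F$ with $X$ elsewhere gives a box, and hence $(a_1,\dots,a_p)\in R$.

3. Let $u,u'$ be the copies and let $Y$ be a circuit containing $u$. If $u'\notin Y$, then $(Y\setminus\{u\})\cup\{u'\}$ is a circuit. It meets $Y$ because $|Y|\ge2$.
\end{proof}

In a disjoint union of satisfiable instances, ranges, blocks, and freeness can be computed within each summand. By part~1 and induction on $r$, so can levels.

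Call a pair $(S,U)$ \emph{balanced} if the following two conditions hold.
\begin{itemize}
\item Both instances are disjoint unions of blow-ups of satisfiable instances, called \emph{patterns}, with at least $k$ copies of each variable in each blow-up.
\item Each variable of each pattern has the same total number of copies in $S$ as in $U$.
\end{itemize}
A \emph{cell} of $S$ consists of all copies, within one summand, of the variables in one proper block of its pattern.

\begin{lemma}\label{l:balance}
Let $(S,U)$ be balanced and let $\pi$ embed $U$ into $S$. Then $\pi$ preserves ranges and levels. If $v$ has finite level, then $\pi$ maps all copies of $v$ in any one summand of $U$ into a single cell of $S$.
\end{lemma}

\begin{proof}
We have $\ran(\pi(u))\subseteq\ran(u)$ for every $u$. The sizes of the ranges have the same sum in $S$ and $U$, so all these inclusions are equalities. Consequently, if $\pi(Y)$ is independent, then so is $Y$. That is, $\pi$ maps dependent sets to dependent sets.

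Suppose that $\pi$ maps the set $V_r$ of $U$ onto the set $V_r$ of $S$, as it does for $r=2$. Then it maps $r$-circuits to $r$-circuits, and thus $Z_r$ into $Z_r$. By balance, these two sets have the same size. So $\pi$ maps $Z_r$ onto $Z_r$ and $V_{r+1}$ onto $V_{r+1}$. By induction, $\pi$ preserves levels and circuits. The last assertion follows from parts~1 and~3 of Lemma~\ref{l:levels}.
\end{proof}

When $U$ contains almost all of $S$, an embedding also preserves blocks.

\begin{lemma}\label{l:rigid}
Let $T$ be satisfiable with $\nu$ variables, and let $S=T[n]$ and $U=T[n']\sqcup U'$. Suppose that $n(v),n'(v)\ge N$ for all $v$, that $S$ has $\nu N+\Delta$ variables, and that $N>\Delta+|D|\nu^2$. Let $\pi$ be an embedding of $U$ into $S$ that preserves ranges. Then there is a permutation $\sigma$ of $V(T)$ with the following properties.
\begin{enumerate}
\item The map $X\mapsto X\circ\sigma$ permutes the boxes of $T$. Hence $\sigma$ preserves levels and maps each block isomorphically onto a block.
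\item If $F$ is a proper block, then $\pi$ maps every copy in $T[n']$ of a variable in $F$ to a copy of a variable in $\sigma(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a bipartite graph that joins $v$ to $w$ if $\pi$ maps at least $|D|$ copies of $v$ in $T[n']$ to copies of $w$. If $A\subseteq V(T)$ has neighborhood $A'$, counting images gives
\[
 |A|N\le |A'|N+\Delta+|D|\nu^2 ,
\]
so $|A|\le|A'|$. By Hall's theorem there is a perfect matching $\sigma$. For each $v$, fix a set $H_v$ of $|D|$ copies of $v$ that are mapped to copies of $\sigma(v)$.

Let $X$ be a box. There is a solution $s$ of $S$ with values from $X$ that, for every $v$, takes all values of $X_{\sigma(v)}$ on $\pi(H_v)$. Since $s\circ\pi$ solves $U$, the family $X\circ\sigma$ is a box. The map $X\mapsto X\circ\sigma$ is injective on a finite set, which proves part~1.

For part~2, suppose that a copy $u$ of $v\in F$ is mapped to a copy of $w\notin\sigma(F)$. As $v$ is not free, there are a box $X$ and a value $a\in\ran(v)$ such that adding $a$ to $X_v$ does not give a box. We have $a\in\ran(w)$, and $\sigma(F)$ splits. So some box agrees with $X\circ\sigma^{-1}$ on $\sigma(F)$ and contains $a$ at $w$.

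From this box, choose a solution $s$ of $S$ with $s(\pi(u))=a$ that takes all values of $X_{v'}$ on $\pi(H_{v'})$ for every $v'\in F$. The value sets of $s\circ\pi$ on $T[n']$ form a box that contains $X$ on $F$ and also contains $a$ at $v$. Combine it with $X$ outside $F$ and shrink. This shows that adding $a$ to $X_v$ gives a box, a contradiction.
\end{proof}

Next, we turn a negative test into a difference between blocks. Call a test $(T,\alpha,s_0)$ \emph{robust} if the arguments $x_1,\dots,x_p$ of $\alpha$ are distinct, and every solution of $T$ that agrees with $s_0$ outside $\{x_1,\dots,x_p\}$ satisfies $\alpha$. For such a test, put $\mu(x_i)=2^{i-1}|V(T)|$ and $\mu(v)=1$ for all other $v$. Define
\[
 W=T[\mu],\qquad W^+=(T\cup\{\alpha\})[\mu].
\]
These are satisfiable instances on the same variables.

\begin{lemma}\label{l:separate}
Let $W$ and $W^+$ come from a robust test.
\begin{enumerate}
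\item If the test is positive, then $W[n]$ and $W^+[n]$ have the same solutions for every $n$.
\item If the test is negative, then some variable $y$ has finite level in $W$ and lies in nonisomorphic blocks of $W$ and $W^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choosing one value for each variable from a box of $T$ gives a solution of $T$. Since $T\Rightarrow\alpha$ and the arguments of $\alpha$ are distinct, $T$ and $T\cup\{\alpha\}$ have the same boxes. The instances $W[n]$ and $W^+[n]$ are corresponding blow-ups of these two instances.

2. We first show that a proper block of $W$ contains either all or none of the copies of each variable of $T$. The same proof applies to $W^+$. Note that a family of nonempty sets is a box of $W$ exactly when its unions over the copies of each variable form a box of $T$.

Suppose that two copies $u,u'$ of one variable lie in different blocks. Exchanging $u$ and $u'$ permutes the boxes and fixes all other variables, so the block of $u$ must be $\{u\}$. Given a box $X$ and $a\in\ran(u)$, replace $X_{u'}$ by $X_u\cup X_{u'}$, and then replace $X_u$ by $\{a\}$. The first step keeps the unions, and the second is allowed because $\{u\}$ splits. So the result is a box. Its unions contain those obtained by adding $a$ to $X_u$ in $X$. Thus $u$ is free, and its block is not proper.

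Now suppose that the assertion fails. Let $F$ be any proper block of $W$. By Lemma~\ref{l:levels}, $F$ contains a variable of finite level, and so it meets an isomorphic block $F^+$ of $W^+$. Both blocks are proper and $|F|=|F^+|$. Let $O$ be the set of copies of $x_1,\dots,x_p$. Fewer than $|V(T)|$ variables lie outside $O$, so the choice of $\mu$ gives $F\cap O=F^+\cap O$.

We show that $E=F^+\setminus F$ splits in $W^+$. Let $X,X'$ be boxes of $W^+$. In $X$, replace the restriction to $F^+$ by that of $X'$, and then restore the original restriction to $F$. The result is a box of $W$ that agrees with $X'$ on $E$ and with $X$ elsewhere. Since $E\cap O=\emptyset$, it agrees with $X$ on $O$, so it is a box of $W^+$.

As $E$ is a proper subset of the block $F^+$, it is empty. Hence $F=F^+$. Every box restriction of $W^+$ to $F$ is also one of $W$, and by isomorphism their numbers agree. We have shown that \emph{every proper block of $W$ is a block of $W^+$, with the same box restrictions.}

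Regard solutions of $T$ as boxes of $W$ made of singletons. Let $V_0$ be the set of variables of $T$ whose copies are free in $W$, and let $s_1$ solve $T$ and violate $\alpha$. Obtain $s_2$ from $s_0$ by giving each $x_i\in V_0$ the value $s_1(x_i)$. By freeness, $s_2$ solves $T$. By robustness, it satisfies $\alpha$, so it is a box of $W^+$.

By the statement in italics, we may replace $s_2$ by $s_1$ on every proper block of $W$ and still have a box of $W^+$. The resulting assignment satisfies $\alpha$ but agrees with $s_1$ on $x_1,\dots,x_p$. This is a contradiction.
\end{proof}

\subsection{The two reductions}

Both reductions use a scale $L$ and patterns $T$ with a distinguished variable $y$. We write $T\langle n,e\rangle$ for the blow-up with $n+Le$ copies of $y$ and $n$ copies of each other variable, and we call $e$ its \emph{load}. There is an evident embedding of
\[
 T\langle n_1,e_1\rangle\sqcup\dots\sqcup T\langle n_h,e_h\rangle
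 \quad\mbox{into}\quad
 T\langle n_1+\dots+n_h,\ e_1+\dots+e_h\rangle,
\]
which sends copies of each variable to copies of the same variable. We call this \emph{packing}.

\begin{ourclaim}\label{c:lower}
If $\C$ is not rectangular, then $\isoimp(\C)$ is $\np$-hard. If, in addition, $\csp(\C)$ is $\np$-complete, then $\isoimp(\C)$ is $\codp$-hard.
\end{ourclaim}

\begin{proof}
Take $R\in\C$ that is not a product, and let $T=\{R(x_1,\dots,x_p)\}$ with distinct variables. Then $T$ is satisfiable. If all its variables were free, their ranges would form a box and $R$ would be a product. By Lemma~\ref{l:levels}, $T$ therefore has a variable $y$ of finite level. We distinguish $y$.

Given an instance $Z$ over $\C$ and a 3-Partition instance $I$, put $L=3kp+k|V(Z)|+1$. Let $S$ be the disjoint union of $Z[k]$ and $m$ \emph{bins} $T\langle3k,b\rangle$. Let $U$ be the disjoint union of $Z[k]$ and one \emph{item} $T\langle k,\size(a)\rangle$ for each element $a$. We show that an embedding exists exactly when $Z$ is unsatisfiable or $I$ is solvable. This proves both assertions.

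If $Z$ is unsatisfiable, then so is $S$, and every bijection is an embedding. If $I$ is solvable, pack each triple of items into a bin and map $Z[k]$ to itself.

Conversely, suppose that $Z$ is satisfiable and that an embedding exists. The pair $(S,U)$ is balanced. By Lemma~\ref{l:balance}, the copies of $y$ in any one item go to a single summand of $S$. There are more than $L$ of them, so this summand is a bin. A bin has fewer than $L(b+1)$ variables, so the sizes assigned to it sum to at most $b$. All sizes together sum to $mb$, and thus every bin receives exactly $b$.
\end{proof}

\begin{ourclaim}\label{c:thetahard}
If $\C$ has hard tests, then $\isoimp(\C)$ is $\parallelnp$-hard.
\end{ourclaim}

\begin{proof}
\emph{Making the tests robust.}
Add to $\C$ all relations obtained by identifying arguments. This does not change the complexity of $\isoimp(\C)$, and it lets us write every test so that $\alpha$ has distinct arguments. Every positive test is now robust. Robustness can be checked by trying at most $|D|^k$ assignments.

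If no negative test is robust, this check decides $\sat$, and so $\p=\np=\parallelnp$. The claim is then trivial, because $\isoimp(\C)$ has both yes- and no-instances. (Some $R\in\C$ is not full, and the empty conjunction does not imply an application of it to distinct variables.) Otherwise, we replace every test that is not robust by a fixed negative robust test. We may thus assume that all our tests are robust.

\smallskip\noindent\emph{Rounds.}
We reduce from the problem in Theorem~\ref{t:wagner}. From $\phi_i$, compute a test and its instances $W,W^+$. From $\psi_i$, compute a 3-Partition instance that is solvable exactly when $\psi_i\in\sat$. We do not know which variable Lemma~\ref{l:separate} provides, so we try all of them. For every $i$ and every variable $y$ of its instance $W$, we create one \emph{round}.

Number the rounds $1,\dots,J$. Round $j$ has private copies $W_j,W_j^+$ of its two instances, both with the distinguished variable $y_j$. It also has a private copy $I_j$ of its 3-Partition instance, with $3m_j$ elements and bound $b_j$. Call round $j$ \emph{good} if $y_j$ has the property in part~2 of Lemma~\ref{l:separate}. Every satisfiable $\phi_i$ gives at least one good round. So it suffices to construct $S$ and $U$ such that:
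\begin{itemize}
\item[(A)] If in every round the test is positive or $I_j$ is solvable, then $U$ embeds into $S$.
\item[(B)] If $U$ embeds into $S$, then $I_j$ is solvable in every good round $j$.
\end{itemize}

\smallskip\noindent\emph{Weights.}
We keep the rounds apart by a convexity argument in the style of Behrend~\cite{Beh46}. Put $K=1+3\max(J^2,b_1,\dots,b_J)$ and $h_j=K^3+jK^2+j^2K$. Give an element $a$ of round $j$ the weight $\omega(a)=h_j+\size(a)$, and put $B_j=3h_j+b_j$. All weights exceed $K^3$. The numbers $B_j$ are distinct and lie strictly between $3K^3$ and $4K^3$, as does the weight of any triple. Moreover:
\begin{itemize}
\item[(W)] A set of elements has total weight $B_j$ if and only if it consists of three elements of round $j$ whose sizes sum to $b_j$.
\end{itemize}
Indeed, a set of weight $B_j$ has at most three elements, so adding their weights in base $K$ produces no carries. Comparing digits shows that there are exactly three elements, that their sizes sum to $b_j$, and that their rounds satisfy $\sum j_i=3j$ and $\sum j_i^2=3j^2$. Hence $\sum(j_i-j)^2=0$. The converse is immediate.

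Divide the elements of round $j$ arbitrarily into triples $A_{j,1},\dots,A_{j,m_j}$, and define
\[
 c_{j,1}=(m_j+3)K^3,\qquad c_{j,\ell+1}=c_{j,\ell}+B_j-\omega(A_{j,\ell}).
\]
The weights in round $j$ sum to $m_jB_j$, so $c_{j,m_j+1}=c_{j,1}$. Each step changes the value by less than $K^3$. Thus every $c_{j,\ell}$ is at least $4K^3$ and exceeds every $B_{j'}$.

\smallskip\noindent\emph{The instances.}
For every round $j$, include the following disjoint summands. Here $\ell$ runs from $1$ to $m_j$, and $a$ runs over the elements of $I_j$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\mbox{In }S: & \mbox{weak bin }\ell & W_j\langle N+3k,\ B_j\rangle\\
 & \mbox{strong bin }\ell & W_j^+\langle N+4k,\ B_j+c_{j,\ell}\rangle\\[4pt]
\mbox{In }U: & \mbox{weak anchor }\ell & W_j\langle N,\ 0\rangle\\
 & \mbox{strong anchor }\ell & W_j^+\langle N+3k,\ B_j\rangle\\
 & \mbox{spacer }\ell & W_j^+\langle k,\ c_{j,\ell}\rangle\\
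 & \mbox{item }a & W_j\langle k,\ \omega(a)\rangle
\end{array}
\]
Let $T_*$ be the disjoint union, over all $j$, of $m_j$ copies of $W_j$ and $m_j$ copies of $W_j^+$. Both $S$ and the union of the anchors are blow-ups of $T_*$. Put $\nu=|V(T_*)|$ and $L=4k\nu$. Then $S$ has $\nu N+\Delta$ variables, where $\Delta$ does not depend on $N$. Put $N=\Delta+|D|\nu^2+k$.

All these numbers are polynomially bounded, so $S$ and $U$ can be computed in polynomial time. Adding up the entries of the table, separately for $W_j$ and $W_j^+$, shows that $(S,U)$ is balanced.

\smallskip\noindent\emph{Proof of (A).}
We treat each round separately. Suppose that $I_j$ is solvable. Pack one weak anchor and one triple of a solution into each weak bin. Pack strong anchor $\ell$ and spacer $\ell$ into strong bin $\ell$.

Suppose instead that the test is positive. By Lemma~\ref{l:separate}, blow-ups of $W_j$ and $W_j^+$ are interchangeable. Put strong anchor $\ell$ into weak bin $\ell$. Into strong bin $\ell$, pack weak anchor $\ell$, the three items of $A_{j,\ell}$, and spacer $\ell+1$, with spacers numbered cyclically. These fit exactly, because $\omega(A_{j,\ell})+c_{j,\ell+1}=B_j+c_{j,\ell}$.

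\smallskip\noindent\emph{Proof of (B).}
Let $\pi$ be an embedding. By Lemma~\ref{l:balance}, it preserves ranges and levels. Apply Lemma~\ref{l:rigid} to $T_*$, with $U'$ consisting of the items and spacers, to obtain $\sigma$.

Let $j$ be a good round, and let $r$ be the level of $y_j$ in $W_j$. Fix a weak bin of this round. Let $G$ be the block of $T_*$ that contains $y_j$ in the pattern of this bin, and put $F=\sigma^{-1}(G)$. The blocks $F$ and $G$ are proper and isomorphic, and they contain the same number $g\le\nu$ of variables of level $r$. Let $\Omega$ be the set of variables of level $r$ in the cell of $G$. Then
\[
 |\Omega|=g(N+3k)+LB_j .
\]
We count $\pi^{-1}(\Omega)$, all of whose members have level $r$.

First consider the anchors. Variables of level $r$ lie in proper blocks. By Lemma~\ref{l:rigid}, the anchors therefore contribute exactly the copies of the level-$r$ variables of $F$. Their number is $gN+\delta_1+Le$, where $\delta_1\in\{0,3kg\}$. Here $e=B_{j'}$ if $F$ belongs to a strong anchor of round $j'$ and contains $y_{j'}$ as a variable of level $r$. In all other cases, $e=0$.

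Now consider an item or spacer. By Lemma~\ref{l:balance}, either all copies of its distinguished variable go to $\Omega$, or none do. In the first case, call it \emph{selected}. Apart from their loads, the items and spacers have $2k\nu$ variables altogether. Hence they contribute $L\Lambda+\delta_2$, where $\Lambda$ is the total selected load and $0\le\delta_2\le2k\nu$.

Comparing the two counts gives
\[
 L(B_j-e-\Lambda)=\delta_1+\delta_2-3kg .
\]
The right side has absolute value at most $3k\nu<L$. Therefore $B_j=e+\Lambda$. In particular, no spacer is selected.

Suppose that $e=B_{j'}$. Then $\Lambda=B_j-B_{j'}<K^3$, so no item is selected and $j'=j$. Thus $F$ is the block of $y_j$ in $W_j^+$, and it is isomorphic to the block $G$ of $y_j$ in $W_j$. This is impossible in a good round.

Hence $e=0$ and $\Lambda=B_j$. By (W), the selected items are three elements of $I_j$ whose sizes sum to $b_j$. Different weak bins select disjoint triples, and round $j$ has $m_j$ weak bins. So $I_j$ is solvable.
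\end{proof}

This completes the proof of Theorem~\ref{t:main}. The rectangular case is Claim~\ref{c:p}. The two tame cases follow from Theorem~\ref{t:csp}, Lemma~\ref{l:easy}, and Claims~\ref{c:np} and~\ref{c:lower}. The last case follows from Lemma~\ref{l:hard} and Claims~\ref{c:theta} and~\ref{c:thetahard}.

\section{Where the Trichotomy Holds}\label{s:small}

We now determine the domain sizes for which three classes suffice.

\begin{theorem}\label{t:small}
\begin{enumerate}
\item Let $|D|\le3$. Then $\isoimp(\C)$ is in $\p$ if $\C$ is rectangular. Otherwise, it is $\np$-complete if $\C$ is tame and Siggers, and $\parallelnp$-complete in all remaining cases.
\item If $|D|\ge4$, then $\isoimp(\{R\})$ is $\codp$-complete for some ternary relation $R$ on $D$.
\end{enumerate}
\end{theorem}

We use the following standard facts; see~\cite{BKW17}. Every $\C$ has a unary polymorphism $\rho$ with $\rho\circ\rho=\rho$ whose image $C$ is as small as possible. Let $\C'$ consist of the restrictions of the relations of $\C$ to $C$. Every unary polymorphism of $\C'$ is a permutation, and its inverse is also a polymorphism.

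If $\C$ is not Siggers, then by a theorem of Bulatov and Jeavons~\cite{BJ01}, the idempotent polymorphisms of $\C'$ act as projections on some two-element quotient of a subalgebra. In relational terms, there are disjoint nonempty sets $C_0,C_1\subseteq C$ such that, for every Boolean relation $Q$, the relation
\[
 Q^{\uparrow}=\bigcup_{(e_1,\dots,e_\ell)\in Q}C_{e_1}\times\dots\times C_{e_\ell}
\]
can be defined from $\C'$, the singletons $\{a\}$ with $a\in C$, and equality, using conjunction and existential quantification.

\begin{lemma}\label{l:small}
If $|D|\le3$ and $\C$ is not Siggers, then $\C$ has hard tests.
\end{lemma}

\begin{proof}
One of $C_0,C_1$ is a singleton, say $C_0=\{b\}$. Choose $b'\in C_1$. If $C\ne D$, then $|D|=3$ and $|C|=2$, and we choose the names so that $C=\{0,1\}$, $b=0$, $b'=1$, and $\rho^{-1}(0)=\{0\}$.

Let $\phi$ be a nonempty 3CNF formula. Add the literal $\overline z$ to every clause, where $z$ is a new variable. The new formula is satisfied by every assignment with $z=0$, and it has a solution with $z=1$ exactly when $\phi\in\sat$.

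Replace each clause relation $Q$ by a definition of $Q^{\uparrow}$, using fresh variables for the quantifiers. Add a variable $c_a$ for each $a\in C$, and add $R(c_{a_1},\dots,c_{a_p})$ for every $R\in\C$ and every $(a_1,\dots,a_p)\in R\cap C^p$. Remove equalities by identifying variables, and remove each condition $v\in\{a\}$ by identifying $v$ with $c_a$. Read the result as an instance $T$ over $\C$.

Call a solution of $T$ \emph{normal} if it takes values in $C$ and sends every $c_a$ to $a$. Working clause by clause, we can compute a normal solution $s_0$ with $s_0(z)=b$ in polynomial time. If $\phi\in\sat$, there is also a normal solution with $z=b'$. If $\phi\notin\sat$, all normal solutions have $z=b$.

For an arbitrary solution $s$, the map $\gamma(a)=\rho(s(c_a))$ is a unary polymorphism of $\C'$, and $\gamma^{-1}\circ\rho\circ s$ is normal. Consequently,
\begin{equation}\label{e:forced}
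 \phi\notin\sat\quad\mbox{implies}\quad \rho(s(z))=\rho(s(c_b))\mbox{ for every solution }s.
\end{equation}

The map on $C$ that sends $b$ to $b'$ and fixes everything else is not a permutation, so it is not a polymorphism of $\C'$. Choose $R\in\C$ and a tuple $(a_1,\dots,a_p)\in R\cap C^p$ that this map sends outside $R$. Obtain $\alpha$ from $R(c_{a_1},\dots,c_{a_p})$ by putting $z$ in each position with $a_i=b$. Then $(T,\alpha,s_0)$ is a test, and it is negative if $\phi\in\sat$.

It remains to ensure that the test is positive if $\phi\notin\sat$. For $C=D$, this follows from~(\ref{e:forced}), since $\rho$ is the identity. So let $C\ne D$. Write $E(u,v)$ for the application of $R$ with $u$ in the positions where $a_i=0$ and $v$ in the others. Thus $E(c_0,c_1)\in T$ and $\alpha=E(z,c_1)$.

If a solution $s$ has $\rho(s(c_0))=0$, then (\ref{e:forced}) gives $s(z)=s(c_0)=0$, and $\alpha$ holds. This covers all solutions unless exchanging $0$ and $1$ is a polymorphism of $\C'$. In that case, $E$ is disequality on $C$, and we add $E(z,w)$ to $T$ for a new variable $w$. Every normal solution extends to $w$, so we still have a test that is negative if $\phi\in\sat$.

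Now let $\phi\notin\sat$ and $\rho(s(c_0))=1$. Then $\rho(s(z))=1$ by~(\ref{e:forced}). The applications $E(c_0,c_1)$ and $E(z,w)$ give $\rho(s(c_1))=\rho(s(w))=0$. Hence $s(c_1)=s(w)=0$, and $\alpha$ follows from $E(z,w)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:small}.}\quad
Part~1 follows from Theorem~\ref{t:main}, Lemma~\ref{l:small}, and Claims~\ref{c:theta} and~\ref{c:thetahard}.

For part~2, fix a surjection $d\mapsto(d',d'')$ from $D$ onto $\{0,1\}^2$ and put
\[
 R=\{(d_1,d_2,d_3)\mid d_1',d_2',d_3'\mbox{ are not all equal, and }d_1''\vee d_2''\vee d_3''\}.
\]
All second bits can be set to $1$, so $\csp(\{R\})$ is monotone not-all-equal 3-satisfiability, which is NP-complete~\cite{Sch78}. The relation $R$ is not a product. By Claim~\ref{c:lower}, $\isoimp(\{R\})$ is coDP-hard.

Let $T$ be satisfiable. Then $T\Rightarrow R(x,y,z)$ holds exactly when some application in $T$ has all its variables in $\{x,y,z\}$. Such an application clearly implies $R(x,y,z)$. If there is none, keep the first bits of a solution, and set the second bit to $0$ on $\{x,y,z\}$ and to $1$ elsewhere. This solves $T$ and violates $R(x,y,z)$. By Claim~\ref{c:np}, $\isoimp(\{R\})$ is in coDP.\hfill$\Box$

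\medskip
On the Boolean domain, we obtain the statement conjectured in~\cite[Section 5]{BH04}.

\begin{corollary}
Let $D=\{0,1\}$. The problems $\isoimp(\C)$ and $\isoimp_c(\C)$ are in $\p$ if $\C$ is rectangular, $\np$-complete if $\C$ is Schaefer but not rectangular, and $\parallelnp$-complete if $\C$ is not Schaefer.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:bh}, we only need that $\isoimp(\C)$ is $\parallelnp$-hard when $\C$ is not Schaefer. By Theorem~\ref{t:small}, this problem is $\parallelnp$-complete or lies in NP. In the second case, its coNP-hardness gives $\np=\conp=\parallelnp$, and then its NP-hardness suffices.
\end{proof}

\section{Open Problems}

Our definition of tameness uses constraints on a domain of size $|D|^{|D|}$. Is there a criterion that uses only polymorphisms of $\C$ itself, and how hard is it to recognize tame sets of constraints?

Our reductions rely on $S$ being allowed to be strictly stronger than $U$. They therefore give no new lower bound for the isomorphism problem, which for non-Schaefer Boolean constraints is coNP-hard, hard for graph isomorphism, and in $\parallelnp$~\cite{BHRV02}. Finally, the counting arguments in Section~\ref{s:main} need a finite domain. It would be interesting to know which complexities occur for equality constraints and temporal constraints.

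\end{document}
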